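\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\OO}{\mathbb{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\Bbbk}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Wf}{W_{\mathrm{f}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Hk}{\mathscr{H}}
\newcommand{\BS}{\mathsf{BS}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\hk}{\widehat{\kappa}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}

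\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Hecke category actions via $\ell$-adic Whittaker reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof that the diagrammatic Hecke category acts by wall-crossing functors on the principal block of a simply connected semisimple group, in characteristic $\ell$ greater than the Coxeter number. This is a theorem of Bezrukavnikov--Riche and of Ciappara, conjectured by Riche--Williamson. We lift the translation functors to $\Z_\ell$, where Kostant--Whittaker reduction is fully faithful and turns wall-crossing functors into ordinary Soergel bimodules.
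\end{abstract}
\maketitle

\section{Introduction}

Let $\bG$ be a split simply connected semisimple group over a field $\bk$ of characteristic $\ell > h$, where $h$ is the Coxeter number. The characters of the indecomposable tilting $\bG$-modules are governed by the diagrammatic Hecke category $\Hk$ of the affine Weyl group. Riche--Williamson \cite{rw} proposed an explanation: $\Hk$ should act on the principal block $\Rep_0(\bG)$, each generator $B_s$ acting by the wall-crossing functor $\theta_s$. They showed that such an action implies the character formula, and they constructed it for general linear groups. Two proofs for arbitrary $\bG$ followed.
\begin{enumerate}
\item Bezrukavnikov--Riche \cite{br} use Harish-Chandra bimodules in characteristic $\ell$. They restrict these to a Kostant slice for the Frobenius centre, split an Azumaya algebra there, and compare representations of the universal centraliser with Abe's enhanced Soergel bimodules \cite{abe1}. The wall-crossing bimodules are identified by localisation for finite simple reflections, and by a conjugation argument for the others.
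\item Ciappara \cite{cia} realises $\Hk$ by parity sheaves on an affine flag variety. He transports the resulting action to $\Rep_0(\bG)$ through Smith--Treumann theory \cite{st} and the geometric Satake equivalence, and shows that dots and trivalent vertices act by adjunction morphisms.
\end{enumerate}
We prove the theorem, in Ciappara's precise form, without this machinery. Apart from the basic theory of $\bG$-modules, we use four classical facts about semisimple Lie algebras (Theorem \ref{classical}) and the fact that the relations of $\Hk$ hold among Bott--Samelson bimodules (Theorem \ref{ew}).

The idea is to work over $\OO = \Z_\ell$. Let $G$ be the split form of $\bG$ over $\OO$, let $U$ be the enveloping algebra of its Lie algebra, and let $Z$ be the centre of $U$. Let $Q$ be the $U$-module induced from a nondegenerate character of a maximal nilpotent subalgebra. For a $G$-lattice $V$, consider the $Z$-bimodule
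$$\kappa(V) = \Hom_U(Q, V \otimes Q).$$
The proof has three steps. First, $V \otimes Q$ is a direct sum of copies of $Q$, so $\kappa$ is monoidal. Second, every bimodule map $\kappa(V) \to \kappa(V')$ comes from a unique element of $(\Hom(V,V') \otimes U)^G$. Such an element defines a natural transformation $V \otimes (-) \to V' \otimes (-)$ on $\Rep(\bG)$, so the bimodules $\kappa(V)$, and the summands of their completions, act on $\Rep(\bG)$. Third, the summands which act by translation onto and off a wall are the bimodules of restriction and induction for a ring extension $A^s \subseteq A$. Here $A$ is a power series ring over $\OO$. Thus $A \otimes_{A^s} A$ acts by $\theta_s$, and the theorem follows.

The group $\mathrm{SL}_2$ shows what is gained by lifting to $\OO$. There $A = \OO[\![x]\!]$, and the two walls give the subrings
$$\OO[\![x^2]\!] \quad \text{and} \quad \OO[\![(x+\ell)^2]\!].$$
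These coincide modulo $\ell$, so in characteristic $\ell$ a bimodule needs extra structure to remember its wall. Over $\OO$ none is needed. In general the affine Weyl group acts faithfully on $A$, through the loop realisation with the imaginary root specialised to $-\ell$.

Several of the ideas are borrowed. The description of translation functors by bimodules over the centre is Soergel's \cite{soergel}. Over a field of characteristic zero, the functor $\kappa$, its weight filtration and its full faithfulness are found in Bezrukavnikov--Finkelberg \cite{bf}, building on Kostant \cite{k78}, and Dodd \cite{dodd} related this reduction to affine Soergel bimodules. Our acyclicity argument for $Q$ follows Gan--Ginzburg \cite{gg}; see also \cite{gt,riche} in positive characteristic. The use of completed Harish-Chandra bimodules to act on $\Rep(\bG)$ comes from \cite{br}. The closest strategy is that of Vu \cite{vu} for complex quantum groups at a root of unity. Vu deforms the quantum parameter, relates Harish-Chandra bimodules to affine Soergel bimodules by a restriction functor which is fully faithful on the relevant objects, and then specialises. Our contribution is to let the prime $\ell$ serve as the deformation parameter, and to show by elementary arguments that $\kappa$ has the required properties over $\Z_\ell$.

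Section \ref{sec:alg} sets up weights, translation functors and the Hecke category. Section \ref{sec:lie} treats $Z$ and $Q$. In Section \ref{sec:bim} we study $\kappa$ and make bimodules act on $\Rep(\bG)$. Section \ref{sec:block} identifies the translation bimodules and ends with the main results, Theorems \ref{main} and \ref{final}.

\section{Algebraic background} \label{sec:alg}

\subsection{Notation}
Put $\OO = \Z_\ell$ and $\K = \mathbb{Q}_\ell$, and let $\bk$ be any field of characteristic $\ell$. Unadorned tensor products are over $\OO$, and a field written as a subscript denotes extension of scalars. Let $G$ be a split simply connected semisimple group scheme over $\OO$, and put $\bG = G_\bk$. A \textit{lattice} is a $G$-module which is free of finite rank over $\OO$. The following observation is used to pass from $\K$ to $\OO$.

\begin{lem} \label{sat}
Let $g: M \to M'$ be a map of torsion-free $\OO$-modules. If $g_\K$ is bijective and $g$ is injective modulo $\ell$, then $g$ is bijective.
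\end{lem}

\begin{proof}
Injectivity is clear. Given $m' \in M'$, write $\ell^n m' = g(m)$ with $n \ge 0$ minimal. If $n > 0$, then $m \in \ell M$, and dividing by $\ell$ contradicts minimality.
\end{proof}

\subsection{Roots and alcoves}
Fix a split maximal torus $T \subseteq G$, with character lattice $\X$, roots $\Phi$ and Weyl group $\Wf$. (In \cite{cia}, $G$ and $\Phi$ refer to the dual group.) Choose positive roots $\Phi_+$, with half-sum $\rho$. Let $N$ and $N^-$ be the positive and negative maximal unipotent subgroups, and write
$$\fg = \fn^- \oplus \ft \oplus \fn, \qquad \fb = \ft \oplus \fn, \qquad P = \Sym(\ft) = \OO[\ft^*].$$
The affine Weyl group $W = \Wf \ltimes \Z\Phi$ has the dot action $(t_\nu w) \bullet \xi = w(\xi + \rho) - \rho + \ell\nu$. Its set $S$ of simple reflections corresponds to the walls of the alcove
$$C = \{ \xi \in \X \otimes_\Z \mathbb{R} : 0 < \langle \xi + \rho, \beta^\vee \rangle < \ell \text{ for all } \beta \in \Phi_+ \}.$$
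We write the wall of $s \in S$ as $\langle \xi + \rho, \beta_s^\vee \rangle = n_s \ell$. Either $n_s = 0$ and $\beta_s$ is a simple root, or $n_s = 1$ and $\beta_s^\vee$ is the highest coroot of a component.

We assume throughout that $\ell$ exceeds the Coxeter number of every component of $\Phi$. Then $\ell$ is odd, good, and prime to $|\X/\Z\Phi|$. In particular $\ft^* = \OO \otimes_\Z \Z\Phi$, and $\fg$ has a perfect $G$-invariant bilinear form, by which we identify $\fg$ with $\fg^*$. Also $\ell\X \cap \Z\Phi = \ell\Z\Phi$. So for $w \in \Wf$ and $\lambda, \mu \in \X$ with $\lambda - \mu \in \Z\Phi$,
\begin{equation} \label{lift}
\lambda \in w \bullet \mu + \ell\X \quad \Longleftrightarrow \quad \lambda = (t_\nu w) \bullet \mu \text{ for some } \nu \in \Z\Phi.
\end{equation}

\subsection{Blocks and translation functors}
Fix $\lambda_0 \in \X \cap C$. For each $s \in S$, fix $\mu_s \in \X \cap \overline{C}$ lying on the wall of $s$ and on no other wall. Such weights exist, and their stabilisers in $W$ are $\{1\}$ and $\{1,s\}$ respectively \cite[II.6.2--6.3]{jan}.

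Let $\Rep(\bG)$ be the category of finite-dimensional $\bG$-modules. By the linkage principle, the modules whose composition factors have highest weights in $W \bullet \lambda_0$ form a direct summand $\Rep_0(\bG)$, with projection $\pr_0$. The orbit $W \bullet \mu_s$ likewise gives $\Rep_s(\bG)$ and $\pr_s$. Choose a lattice $V_s$ in the simple $G_\K$-module with extreme weight $\lambda_0 - \mu_s$. The translation functors \cite[II.7.6]{jan} are
\begin{align*}
T^s &= \pr_s(V_s^* \otimes (-)): \Rep_0(\bG) \to \Rep_s(\bG), \\
T_s &= \pr_0(V_s \otimes (-)): \Rep_s(\bG) \to \Rep_0(\bG),
\end{align*}
and the wall-crossing functor is $\theta_s = T_s T^s$. We need one case of \cite[Lemma II.7.7]{jan}.

\begin{lem} \label{weight}
The only weight $\nu$ of $V_s$ with $\lambda_0 - \nu \in \Wf \bullet \mu_s + \ell\X$ is $\lambda_0 - \mu_s$, which has multiplicity one.
\end{lem}

\begin{proof}
By \eqref{lift}, $\lambda_0 - \nu$ lies in $W \bullet \mu_s$. For a $\Wf$-invariant Euclidean norm, its distance from $\lambda_0$ is $|\nu| \le |\lambda_0 - \mu_s|$. Any point of $W \bullet \mu_s$ other than $\mu_s$ lies outside $\overline{C}$. It is therefore strictly separated from $\lambda_0$ by a wall of $C$, and reflection in that wall brings it closer to $\lambda_0$. So $\mu_s$ is the unique closest point of the orbit, and $\lambda_0 - \nu = \mu_s$. Extreme weights have multiplicity one.
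\end{proof}

\subsection{The Hecke category} \label{s:hecke}
The \textit{loop realisation} of $(W,S)$ over $\OO$ is $\mathfrak{h} = \ft^* \oplus \OO d$, with
$$(\alpha_s, \alpha_s^\vee) = \begin{cases} (\beta_s^\vee, \beta_s) & \text{if } n_s = 0, \\ (\delta - \beta_s^\vee, -\beta_s) & \text{if } n_s = 1, \end{cases}$$
where $\delta \in \mathfrak{h}^*$ is the coefficient of $d$. Put $R = \Sym(\mathfrak{h}^*) = P[\delta]$ and $\partial_s(x) = (x - sx)/\alpha_s$. (For reducible $\Phi$ one may instead use one variable $\delta$ for each component; nothing below changes.)

Let $\Hk_{\BS,\OO}$ be the Elias--Williamson category of this realisation \cite[Definition 5.2]{ew}. Its objects are shifts $B_{s_1} \cdots B_{s_m}\langle n \rangle$ of words in $S$. Its morphisms are generated by polynomials, dots, trivalent vertices and $2m_{st}$-valent vertices. Extending scalars to $\bk$ in this presentation gives $\Hk_\BS$. The \textit{Hecke category} $\Hk$ is the Karoubi envelope of the additive hull of $\Hk_\BS$, as in \cite{cia}. The defining relations enter our argument only through the following result.

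\begin{thm}[Elias--Williamson, Abe] \label{ew}
There is an $\OO$-linear monoidal functor from $\Hk_{\BS,\OO}$ to ungraded $R$-bimodules which sends $B_s\langle n \rangle$ to $R \otimes_{R^s} R$ and a polynomial to multiplication by it. It sends the upper dot, the lower dot and the two trivalent vertices of colour $s$ to
\begin{equation} \label{four}
\begin{aligned}
x \otimes y &\mapsto xy, & 1 &\mapsto \tfrac12(\alpha_s \otimes 1 + 1 \otimes \alpha_s), \\
x \otimes y &\mapsto x \otimes 1 \otimes y, \qquad & x \otimes y \otimes z &\mapsto x\,\partial_s(y) \otimes z.
\end{aligned}
\end{equation}
\end{thm}

This is the functor of \cite[\S 5]{ew}; see \cite[\S 5]{ew2} and \cite[Theorem 1.3]{abe2} for its existence over a domain. The hypotheses hold here. The realisation is balanced and faithful on finite dihedral subgroups, and Demazure surjectivity holds because $2 \in \OO^\times$. For $m = m_{st} < \infty$, the two-coloured quantum numbers $[1], \dots, [m-1]$ are nonzero integers and $[m] = 0$, so the quantum binomial coefficients in \cite[Assumption 1.1]{abe2} vanish.

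\section{Lie-theoretic ingredients} \label{sec:lie}

\subsection{Classical results}
Let $U$ be the ordinary enveloping algebra of $\fg$ over $\OO$, with the adjoint action of $G$. In a torsion-free module for $G$ or $N$, the invariants of the group and of its Lie algebra agree, since they do so over $\K$. In particular $Z = U^G$ is the centre of $U$.

Let $\chi: \fn \to \OO$ be the character which is $1$ on the simple root vectors of a Chevalley basis and $0$ on the other positive root vectors. It is given by pairing with an element $f \in \fn^-$, a sum of generators of the negative simple root spaces. The \textit{Gelfand--Graev module} is
$$Q = U \otimes_{U(\fn)} \OO_\chi = U \big/ \textstyle\sum_{x \in \fn} U(x - \chi(x)).$$
The adjoint action of $N$ descends to $Q$. For a lattice $V$, the differential of the diagonal $N$-action on $V \otimes Q$ sends $x \in \fn$ to the operator $x - \chi(x)$. Evaluation at $1 \in Q$ therefore gives
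\begin{equation} \label{whit}
\Hom_U(Q, V \otimes Q) = (V \otimes Q)^N.
\end{equation}
By the PBW theorem, $Q$ is free of rank one over $U(\fn^- \oplus \ft)$, so $Q/\fn^- Q = P$. The composite $Z \to Q \to P$ is the Harish-Chandra homomorphism. We write the image of $z$ as a function $z(\xi)$; then $z$ acts on a highest weight vector of weight $\lambda$ by $z(\lambda)$.

\begin{thm} \label{classical}
Let $E$ be a lattice, with zero weight space $E_0$.
\begin{enumerate}
\item (Harish-Chandra) $Z_\K \to P_\K^{(\Wf,\bullet)}$ is an isomorphism.
\item (Kostant \cite[\S 2.4]{k78}) $Z_\K \to Q_\K^N$ is an isomorphism.
\item (Kostant \cite{k63}) $(E \otimes U)^G_\K$ is a free $Z_\K$-module of rank $\rk E_0$.
\item (Springer \cite[\S 2]{springer}; see \cite[Lemma 3.1.2]{riche}) The map $[f,-]: \fn \to \fb$ is injective modulo $\ell$.
\end{enumerate}
\end{thm}

\subsection{Symbols and the centre}
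Give $U$, $Q$ and $P$ their PBW filtrations. The associated graded of $U \to Q \to P$ is restriction of functions, $\OO[\fg] \to \OO[\fb] \to \OO[\ft]$. We write $\sigma$ for principal symbols.

\begin{lem} \label{symbol}
Let $E$ be a lattice and let $\F$ be an algebraic closure of $\K$ or of $\F_\ell$. If $u \in (E \otimes U)_\F$ is nonzero and $G_\F$-invariant, then $\sigma(u): \fg_\F \to E_\F$ has nonzero restriction to $\ft_\F$. Consequently the maps from $(E \otimes U)^G$ to $E \otimes Q$ and to $E \otimes P$ are injective, and remain so modulo $\ell$.
\end{lem}

\begin{proof}
As $\ell$ is odd, there is $x \in \ft_\F$ on which no root vanishes. The action map $G_\F \times \ft_\F \to \fg_\F$ has surjective differential at $(1,x)$, so it is dominant. Since $\sigma(u)$ is equivariant and nonzero, it cannot vanish on $\ft_\F$. Hence $u$ has nonzero image in $(E \otimes P)_\F$. For the last assertion, note that $(E \otimes U)^G/\ell$ embeds in $(E \otimes U)/\ell$, because $u$ is invariant whenever $\ell u$ is.
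\end{proof}

Taking $E = \OO$ and applying Lemma \ref{sat} to Theorem \ref{classical}(1) and (2), we obtain
\begin{equation} \label{centre}
Z = P^{(\Wf,\bullet)}, \qquad Z = \End_U(Q).
\end{equation}
In particular $Z$ is a finitely generated $\OO$-algebra, and $P$ is finite over $Z$.

\subsection{Acyclicity of the Gelfand--Graev module}

\begin{prop} \label{acyclic}
The rational cohomology group $H^1(N,Q)$ vanishes.
\end{prop}

\begin{proof}
In this proof only, we use the Kazhdan filtration. Give the weight vectors of height $i$ in $\fg$ the degree $1 - i$, filter $U$ by total degree, and give $Q$ the quotient filtration. The ordered monomials in a weight basis of $\fn^- \oplus \ft$ form a basis of $Q$ compatible with this filtration. So the filtration on $Q$ is nonnegative, and
$$\gr Q = \Sym(\fg)/(x - \chi(x) : x \in \fn) = \OO[f + \fb].$$
Grade $\OO[N]$ by giving the coordinate on each root subgroup the height of the root. The adjoint coaction $\fg \to \OO[N] \otimes \fg$ is then homogeneous. Hence the coaction $Q \to \OO[N] \otimes Q$ is filtered, and its associated graded is pullback along $(n,y) \mapsto n^{-1}y$.

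By Theorem \ref{classical}(4), we can write $\fb = [f,\fn] \oplus \fs$ with $\fs$ graded by height, and
$$c: N \times (f + \fs) \to f + \fb, \qquad (n,y) \mapsto n^{-1}y,$$
has invertible differential at $(1,f)$. Thus $c^*$ is a graded homomorphism between polynomial $\OO$-algebras with generators in positive degrees, and it is bijective on indecomposables. It is therefore surjective, and then bijective by comparing ranks in each degree.

The monomial basis identifies $Q$ with $\gr Q$. Composing with restriction of functions gives a filtered linear map $r: Q \to \OO[f + \fs]$. The map
$$Q \to \OO[N] \otimes \OO[f + \fs], \qquad q \mapsto (n \mapsto r(nq)),$$
is filtered with associated graded $c^*$, so it is bijective. It is $N$-equivariant for right translation on $\OO[N]$ and the trivial action on $\OO[f + \fs]$. The target is acyclic by \cite[Lemma I.4.7]{jan}.
\end{proof}

\begin{cor} \label{split}
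For every lattice $V$, the $U$-module $V \otimes Q$ is isomorphic to $Q^{\oplus \rk V}$.
\end{cor}

\begin{proof}
Filter $V$ by $N$-submodules with trivial subquotients of rank one. By the tensor identity $V \otimes Q \cong U \otimes_{U(\fn)} (V \otimes \OO_\chi)$, we get a filtration $(M_j)$ of $V \otimes Q$, stable under $U$ and $N$, with $M_j/M_{j-1} \cong Q$ for both actions. Proposition \ref{acyclic} gives $H^1(N,M_{j-1}) = 0$. So $1 \in Q$ lifts to an $N$-invariant vector of $M_j$. By \eqref{whit}, this vector defines a $U$-linear splitting of $M_j \to Q$.
\end{proof}

\section{Bimodule action on representations} \label{sec:bim}

\subsection{Whittaker reduction}
Let $\mathscr{P}$ be the category whose objects are lattices, and whose morphisms $V \to V'$ are the natural transformations $V \otimes (-) \to V' \otimes (-)$ of endofunctors of the category of $U$-modules. It is monoidal, and $V^*$ is a dual of $V$. Evaluating a natural transformation on the module $U$ shows that
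$$\Hom_{\mathscr{P}}(V,V') = (\Hom_\OO(V,V') \otimes U)^G,$$
where $u = \sum g_i \otimes u_i$ acts on $V \otimes M$ by $u_M(v \otimes m) = \sum g_i(v) \otimes u_i m$.

Any $M \in \Rep(\bG)$ is a $U$-module, and the action map $U \otimes M \to M$ is $G$-equivariant. Since $u$ is invariant, $u_M$ is then a morphism of $\bG$-modules. So we have a monoidal functor
\begin{equation} \label{Pact}
\mathscr{P} \to \End(\Rep(\bG)), \qquad V \mapsto V \otimes (-).
\end{equation}

\begin{defn}
For $V \in \mathscr{P}$, let $\kappa(V) = \Hom_U(Q, V \otimes Q)$. It is a $Z$-bimodule: $z$ acts on the left through the $U$-module structure of $V \otimes Q$, and on the right by $1 \otimes z$.
\end{defn}

By \eqref{centre}, $\kappa(\OO) = Z$. There are natural bimodule maps
\begin{align}
Q \otimes_Z \kappa(V) &\to V \otimes Q, & q \otimes a &\mapsto a(q), \label{eval} \\
\kappa(V) \otimes_Z \kappa(V') &\to \kappa(V \otimes V'), & a \otimes b &\mapsto (1_V \otimes b) \circ a. \label{mult}
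\end{align}
Both are bijective, since $V \otimes Q$ and $V' \otimes Q$ are finite direct sums of copies of $Q$ and $\End_U(Q) = Z$. For the same reason $\kappa(V)$ is free of rank $\rk V$ as a left $Z$-module. The maps \eqref{mult} are associative and unital, so $\kappa$ is a monoidal functor from $\mathscr{P}$ to $Z$-bimodules.

For $\nu \in \X$, let $P(\nu)$ be the $(P,Z)$-bimodule $P$ on which $z \in Z$ acts from the right as multiplication by $z(\xi - \nu)$.

\begin{lem} \label{filt}
The $(P,Z)$-bimodule $P \otimes_Z \kappa(V)$ has a filtration with subquotients $P(\nu)$, where $\nu$ runs over the weights of $V$ with multiplicity.
\end{lem}

\begin{proof}
By \eqref{eval}, $P \otimes_Z \kappa(V)$ is the space of $\fn^-$-coinvariants of $V \otimes Q$. Filter $V$ by $TN^-$-submodules with subquotients $\OO_\nu$ of rank one. Each $\OO_\nu \otimes Q$ is free over $U(\fn^-)$, so the coinvariants inherit a filtration with subquotients $\OO_\nu \otimes P$. Here $x \in \ft$ acts by $1 \otimes (x + \nu(x))$, and $z$ acts from the right by $1 \otimes z(\xi)$. The substitution $\xi \mapsto \xi - \nu$ identifies this bimodule with $P(\nu)$.
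\end{proof}

\subsection{Full faithfulness}

\begin{thm} \label{ff}
The functor $\kappa$ from $\mathscr{P}$ to $Z$-bimodules is fully faithful.
\end{thm}

\begin{proof}
Since $\kappa$ is monoidal and objects of $\mathscr{P}$ have duals, it is enough to consider morphisms from $\OO$ to a lattice $E$. So we must show that
$$H := (E \otimes U)^G \longrightarrow D := \{ m \in (E \otimes Q)^N : zm = mz \text{ for all } z \in Z \}$$
is bijective, where $u$ is sent to its class $\bar{u} \in E \otimes Q$. By Lemma \ref{symbol}, this map is injective, also modulo $\ell$. By Lemma \ref{sat}, it remains to prove surjectivity over $\K$.

We first compare ranks. Let $L$ be the fraction field of $P$. By Lemma \ref{filt}, the right action of $Z$ on $L \otimes_Z \kappa(E)$ is triangular, with diagonal characters $z \mapsto z(\xi - \nu)$. On the subspace $L \otimes_Z D$ it is given by the character $z \mapsto z(\xi)$. These characters differ if $\nu \ne 0$: take for $z$ an invariant nondegenerate quadratic form in $\xi + \rho$, and use that $L$ has characteristic zero. So $D_\K$ has rank at most $\rk E_0$ over $Z_\K$. By Theorem \ref{classical}(3), $D_\K/H_\K$ is a torsion $Z_\K$-module.

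Let $0 \ne z \in Z_\K$. Then $\sigma(z)|_\fb \ne 0$ by Lemma \ref{symbol}, so right multiplication by $z$ is injective on $(E \otimes Q)_\K$. It therefore suffices to prove the following claim:
$$\text{if $u \in H_\K$ and $\bar{u} = mz$ with $m \in (E \otimes Q)_\K$, then $u \in H_\K z$.}$$
We use induction on the PBW degree of $u$, the case $u = 0$ being trivial. For $u \ne 0$, Lemma \ref{symbol} gives $\sigma(u)|_\fb \ne 0$, and so
$$\sigma(u)|_\fb = \sigma(m) \cdot \sigma(z)|_\fb.$$
Work for a moment over $\overline{\K}$. The action map $G \times \fb \to \fg$ is surjective, and the rational map $\sigma(u)/\sigma(z)$ pulls back along it to the regular map $(g,y) \mapsto g \cdot \sigma(m)(y)$. Write a coordinate of $\sigma(u)/\sigma(z)$ as $a/b$ in lowest terms. Then $a$ vanishes wherever $b$ does, so $b$ is constant by the Nullstellensatz.

Thus $\sigma(u)/\sigma(z)$ is a homogeneous equivariant polynomial map, defined over $\K$. By complete reducibility it is the symbol of some $u' \in H_\K$. The element $u - u'z$ has smaller degree than $u$, and its class is $(m - \bar{u}')z$. The claim follows by induction.
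\end{proof}

\subsection{Completion}
For $\lambda \in \X$, consider the maximal ideals
$$\fp_\lambda = \{ x \in P : x(\lambda) \in \ell\OO \} \subseteq P, \qquad \fm_\lambda = Z \cap \fp_\lambda \subseteq Z,$$
and let $P_\lambda$ and $Z_\lambda$ be the corresponding completions. By \eqref{centre}, $\fm_\lambda = \fm_\mu$ if and only if $\lambda \in \Wf \bullet \mu + \ell\X$. The ring $Z_\lambda \otimes_Z P$ is the product of the completions of $P$ at the maximal ideals over $\fm_\lambda$. Taking $\Wf$-invariants, which commutes with flat base change, we get
\begin{equation} \label{local}
Z_\lambda = P_\lambda^{W_\lambda}, \qquad \text{where } W_\lambda = \{ w \in \Wf : w \bullet \lambda \in \lambda + \ell\X \}.
\end{equation}

Let $I$ be the intersection of the finitely many ideals $\fm_\lambda$, and let $\hZ$ be the $I$-adic completion of $Z$. It is the product of the distinct rings $Z_\lambda$; we write $e_\lambda$ for the idempotent with $Z_\lambda = e_\lambda \hZ$. An element $z \in Z$ acts on $\bG$-modules by natural endomorphisms, and on the simple module of highest weight $\lambda$ by $z(\lambda) \bmod \ell$. So a power of $I$ kills any given $M \in \Rep(\bG)$, and $\hZ$ also acts by natural endomorphisms.

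To complete $\kappa(V)$, we note that
\begin{equation} \label{cont}
\kappa(V) I^n \subseteq I\kappa(V), \qquad n = \rk V.
\end{equation}
Indeed, $J = \bigcap_\lambda \fp_\lambda$ is stable under translation by $\X$, and $J \cap Z = I$. By Lemma \ref{filt}, $I^n$ kills $(P/J) \otimes_Z \kappa(V)$ from the right. This module contains $\kappa(V)/I\kappa(V)$, because $\kappa(V)$ is free on the left. It follows from \eqref{cont} that
$$\hk(V) = \hZ \otimes_Z \kappa(V) = \varprojlim_m \kappa(V)/I^m\kappa(V)$$
is a $\hZ$-bimodule, the right action being extended by continuity.

\begin{lem} \label{auto}
Let $\Lambda$ be a commutative noetherian ring, complete for an ideal $\mathfrak{a}$ with $\Lambda/\mathfrak{a}$ finite, and let $\Lambda_0$ be a dense subring. Let $B$ and $B'$ be $\Lambda$-bimodules which are finitely generated on the left. Then every $(\Lambda,\Lambda_0)$-bimodule map $B \to B'$ is a $\Lambda$-bimodule map.
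\end{lem}

\begin{proof}
The bimodules $B/\mathfrak{a}^m B$ and $B'/\mathfrak{a}^m B'$ are finite sets. By Nakayama's lemma, some $\mathfrak{a}^n$ kills both from the right. As $\Lambda = \Lambda_0 + \mathfrak{a}^n$, the map is right $\Lambda$-linear modulo $\mathfrak{a}^m B'$. This holds for every $m$, and $\bigcap_m \mathfrak{a}^m B' = 0$.
\end{proof}

In particular \eqref{mult} gives isomorphisms of $\hZ$-bimodules
$$\hk(V) \otimes_{\hZ} \hk(V') = \hk(V) \otimes_Z \kappa(V') \cong \hk(V \otimes V').$$
So the $\hZ$-bimodules isomorphic to a direct summand of some $\hk(V)$ form a full monoidal subcategory $\mathscr{B}$ of the category of $\hZ$-bimodules.

\begin{prop} \label{Bact}
There is an $\OO$-linear monoidal functor $\mathscr{B} \to \End(\Rep(\bG))$ which sends $e_\lambda \hk(V) e_\mu$ to the functor $M \mapsto e_\lambda(V \otimes e_\mu M)$.
\end{prop}

\begin{proof}
The left $Z$-linear maps $\kappa(V) \to \kappa(V')$ form a free $Z$-module of finite rank. The bimodule maps are cut out by finitely many linear equations, since $Z$ is a finitely generated algebra. Flatness of $\hZ$, Lemma \ref{auto} and Theorem \ref{ff} therefore give
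$$\Hom_{\mathscr{B}}(\hk(V),\hk(V')) = \hZ \otimes_Z \Hom_{\mathscr{P}}(V,V'),$$
where $Z$ acts on a transformation $u_M$ through its action on the $U$-module $V' \otimes M$. For an element $g = \sum z_i \otimes u_i$ of this space and $M \in \Rep(\bG)$, put
$$g_M = \sum z_i \circ (u_i)_M : V \otimes M \to V' \otimes M.$$
Since $\hZ$ commutes with all morphisms of $\Rep(\bG)$, this is natural in $M$ and respects composition.

For monoidality we need $(g \otimes 1_{V''})_M = g_{V'' \otimes M}$ and $(1_{V''} \otimes g)_M = 1_{V''} \otimes g_M$. Both hold when $g$ comes from $\mathscr{P}$, by \eqref{Pact}. The first identity is $\hZ$-linear in $g$, so it holds in general. The second is preserved by sums and composites, so we may assume that $g$ is left multiplication by $z \in \hZ$. As functions of $z$, its two sides are ring homomorphisms $\hZ \to \End(V'' \otimes V \otimes M)$. They agree on $Z$, and the right side kills some $I^m$. Hence they agree on $\hZ = Z + I^m\hZ$.

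Finally, idempotents split in $\End(\Rep(\bG))$, so the monoidal functor extends to direct summands. Left multiplication by $e_\lambda$ on $\hk(V)$ acts as $e_\lambda$ on $V \otimes M$, and right multiplication by $e_\mu$ acts as $1 \otimes e_\mu$ by the second identity. This gives the stated formula.
\end{proof}

\section{Passage to the principal block} \label{sec:block}

\subsection{Walls and their rings}
Let $A$ be the completion of $P$ at $\fp_0$, that is, the ring of power series over $\OO$ in a basis of $\ft$. We make it an $R$-algebra by
$$R = P[\delta] \to A, \qquad \delta \mapsto -\ell.$$
The image is $P$, which is dense in $A$. Since $W$ fixes $\delta$, it acts on $R/(\delta + \ell) = P$. By the formulas of \S\ref{s:hecke}, $s \in S$ acts through the substitution
\begin{equation} \label{refl}
\xi \mapsto \xi - (\langle \xi, \beta_s^\vee \rangle + n_s\ell)\beta_s.
\end{equation}
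This preserves $\fp_0$, so the action extends to $A$.

As $2$ is invertible, $\ft = \ker(\beta_s) \oplus \OO\beta_s^\vee$. Thus $A$ is the power series ring in a basis of $\ker(\beta_s)$, which $s$ fixes, and the image of $\alpha_s$, which $s$ negates. A similar description holds for $R$. Hence
\begin{equation} \label{basis}
R = R^s \oplus R^s\alpha_s, \qquad A = A^s \oplus A^s\alpha_s.
\end{equation}

\begin{lem} \label{rings}
The maps $z \mapsto z(\lambda_0 + \xi)$ and $z \mapsto z(\mu_s + \xi)$ induce isomorphisms $Z_{\lambda_0} \cong A$ and $Z_{\mu_s} \cong A^s$.
\end{lem}

\begin{proof}
For any $\lambda \in \X$, the map $x \mapsto x(\lambda + \xi)$ identifies $P_\lambda$ with $A$. By \eqref{lift}, $W_\lambda$ is the image in $\Wf$ of the stabiliser of $\lambda$ in $W$. So $W_{\lambda_0}$ is trivial, and $W_{\mu_s}$ is generated by the reflection $\bar{s} \in \Wf$ in $\beta_s$. We have
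$$\bar{s} \bullet (\mu_s + \xi) = \mu_s + \xi - (\langle \xi, \beta_s^\vee \rangle + n_s\ell)\beta_s,$$
so the action of $\bar{s}$ on $P_{\mu_s}$ corresponds to the action \eqref{refl} of $s$ on $A$. Now apply \eqref{local}.
\end{proof}

\subsection{Translation bimodules}
Fix $s \in S$ and consider the objects
$$E_s = e_{\lambda_0}\hk(V_s)e_{\mu_s}, \qquad E^s = e_{\mu_s}\hk(V_s^*)e_{\lambda_0}$$
of $\mathscr{B}$. By Lemma \ref{rings}, they are an $(A,A^s)$-bimodule and an $(A^s,A)$-bimodule respectively. The identification of $Z_{\lambda_0}$ with $A$ does not depend on $s$.

\begin{prop} \label{trans}
\begin{enumerate}
\item The object $E^s$ acts on $\Rep_0(\bG)$ by $T^s$, and $E_s$ acts on $\Rep_s(\bG)$ by $T_s$.
\item Both $E_s$ and $E^s$ are isomorphic to $A$, with $A$ and $A^s$ acting by multiplication.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $M \in \Rep_0(\bG)$. Then $e_{\lambda_0}M = M$, and the weights of $V_s^* \otimes M$ lie in $\mu_s + \Z\Phi$. By \eqref{lift}, a weight $\lambda$ in this coset satisfies $\fm_\lambda = \fm_{\mu_s}$ exactly when $\lambda \in W \bullet \mu_s$. So $e_{\mu_s}(V_s^* \otimes M) = T^sM$. The same argument applies to $E_s$.

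(2) Since $Z_{\lambda_0} = P_{\lambda_0}$, we have
$$e_{\lambda_0}\hk(V_s) = P_{\lambda_0} \otimes_P (P \otimes_Z \kappa(V_s)).$$
Lemma \ref{filt} gives a filtration of this bimodule with one subquotient $A$ for each weight $\nu$ of $V_s$, counted with multiplicity, on which $z \in Z$ acts from the right by $z(\lambda_0 - \nu + \xi)$. The steps of the filtration are $A$-submodules, hence closed, hence stable under the right action of $\hZ$. On the subquotient for $\nu$, this action factors through $Z_{\lambda_0 - \nu}$. By Lemma \ref{weight}, multiplication by $e_{\mu_s}$ kills every subquotient except the one with $\nu = \lambda_0 - \mu_s$. On that one, $z$ acts by $z(\mu_s + \xi)$. So $E_s \cong A$ as an $(A,A^s)$-bimodule.

Since $V_s^*$ is dual to $V_s$, tensoring with $\hk(V_s^*)$ is right adjoint to tensoring with $\hk(V_s)$ on $\hZ$-modules. Taking components, $E^s \otimes_A (-)$ is right adjoint to induction from $A^s$ to $A$. It is therefore isomorphic to restriction. Evaluating at $A$ gives $E^s \cong A$ as an $(A^s,A)$-bimodule.
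\end{proof}

We fix isomorphisms as in (2). Then $A \otimes_{A^s} A = E_s \otimes_{\hZ} E^s$ lies in $\mathscr{B}$ and acts on $\Rep_0(\bG)$ by $\theta_s$.

\subsection{The action of the Hecke category}
For a word $\underline{w} = (s_1, \dots, s_m)$ in $S$, put
$$A_{\underline{w}} = A \otimes_{A^{s_1}} A \otimes_{A^{s_2}} \cdots \otimes_{A^{s_m}} A,$$
and define $R_{\underline{w}}$ in the same way from $R$. Let $\mathscr{S}$ be the full monoidal subcategory of $A$-bimodules formed by the $A_{\underline{w}}$. Its objects lie in $\mathscr{B}$, and its unit $A = e_{\lambda_0}\hZ$ acts as the identity on $\Rep_0(\bG)$. So Propositions \ref{Bact} and \ref{trans} give an $\OO$-linear monoidal functor
\begin{equation} \label{Sact}
\mathscr{S} \to \End(\Rep_0(\bG)), \qquad A_{\underline{w}} \mapsto \theta_{s_1} \cdots \theta_{s_m}.
\end{equation}

\begin{thm} \label{main}
The Hecke category $\Hk$ has a $\bk$-linear monoidal right action on $\Rep_0(\bG)$ in which $B_s\langle n \rangle$ acts by $\theta_s$, for all $s \in S$ and $n \in \Z$.
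\end{thm}

\begin{proof}
By \eqref{basis}, the tensors $1 \otimes \alpha_{s_1}^{i_1} \otimes \cdots \otimes \alpha_{s_m}^{i_m}$ with $i_j \in \{0,1\}$ form a left basis of both $R_{\underline{w}}$ and $A_{\underline{w}}$. So $A_{\underline{w}} = A \otimes_R R_{\underline{w}}$. An $R$-bimodule map $R_{\underline{w}} \to R_{\underline{v}}$ thus extends uniquely to a left $A$-linear map $A_{\underline{w}} \to A_{\underline{v}}$, and this is an $A$-bimodule map by Lemma \ref{auto}. By uniqueness, extension respects composites and tensor products. Theorem \ref{ew} therefore yields a monoidal functor $\Hk_{\BS,\OO} \to \mathscr{S}$, given on dots and trivalent vertices by the formulas \eqref{four}.

To obtain a right action, we follow this functor by exchanging the left and right $A$-module structures. This reverses tensor products. Reading tensors backwards identifies the exchanged $A_{\underline{w}}$ with the bimodule of the reversed word, and it preserves each of the maps \eqref{four}. Composing with \eqref{Sact} gives an $\OO$-linear right action of $\Hk_{\BS,\OO}$ on $\Rep_0(\bG)$.

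The category $\End(\Rep_0(\bG))$ of $\bk$-linear endofunctors is $\bk$-linear, additive and idempotent complete. So the action extends first to $\Hk_\BS$ and then to $\Hk$.
\end{proof}

\begin{rmk}
The polynomial $\delta$ acts by $-\ell$, which is zero in $\bk$. Setting $\delta = 0$ in the presentation of $\Hk_\BS$ gives the presentation for the realisation $\bk \otimes_\Z \Z\Phi$ used in \cite{rw,br}. So the Hecke category of that realisation acts as well.
\end{rmk}

\subsection{Dots and trivalent vertices}
We have $E_s \otimes_{\hZ} E^s = A \otimes_{A^s} A$ and $E^s \otimes_{\hZ} E_s = A$. The object $A^s = e_{\mu_s}\hZ$ acts as the identity on $\Rep_s(\bG)$. Since $\mathscr{B}$ is a full subcategory, it contains the bimodule maps
\begin{align*}
\varepsilon_s &: A \otimes_{A^s} A \to A, \quad x \otimes y \mapsto xy, & \eta_s &: A^s \to A, \quad x \mapsto x, \\
\varphi_s &: A \to A \otimes_{A^s} A, \quad 1 \mapsto \tfrac12(\alpha_s \otimes 1 + 1 \otimes \alpha_s), & \psi_s &: A \to A^s, \quad x \mapsto \partial_s(x).
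\end{align*}
The pair $(\varepsilon_s,\eta_s)$ is the counit and unit of the adjunction between induction and restriction. The two triangle identities for $(\psi_s,\varphi_s)$ both reduce to
$$x = \tfrac12\big(\alpha_s\partial_s(x) + \partial_s(\alpha_s x)\big), \qquad x \in A.$$
This equation is $A^s$-linear and holds for $x = 1$ and $x = \alpha_s$, so it holds by \eqref{basis}.

Monoidal functors preserve triangle identities. Propositions \ref{Bact} and \ref{trans} thus turn these four maps into counits and units for the translation functors, which we denote by the same letters. The four maps in \eqref{four} are $\varepsilon_s$, $\varphi_s$, $1 \otimes \eta_s \otimes 1$ and $1 \otimes \psi_s \otimes 1$, in that order. We have proved the full statement.

\begin{thm} \label{final}
Let $\bG$ be a split simply connected semisimple group over a field $\bk$ of characteristic $\ell > h$. There is a monoidal right action of $\Hk$ on $\Rep_0(\bG)$ with the following properties, for each $s \in S$ and the counit--unit pairs $(\varepsilon_s,\eta_s): T_s \dashv T^s$ and $(\psi_s,\varphi_s): T^s \dashv T_s$ defined above.
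\begin{enumerate}
\item Every shift $B_s\langle n \rangle$ acts by $\theta_s = T_sT^s$.
\item The upper dot acts by $\varepsilon_s: \theta_s \to \id$, and the lower dot by $\varphi_s: \id \to \theta_s$.
\item The trivalent vertices act by $T_s\eta_sT^s: \theta_s \to \theta_s\theta_s$ and $T_s\psi_sT^s: \theta_s\theta_s \to \theta_s$.
\end{enumerate}
\end{thm}

\end{document}
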